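\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,cite}
\numberwithin{equation}{section}

\title{All-order renormalization and mixing of the composite operators of mass dimension 2 in the most general Lorentz gauge}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, to all orders of perturbation theory, the mixing matrix of the gluon and ghost operators of mass dimension 2 in the two-parameter BRST and anti-BRST invariant Lorentz gauge.
First, we prove two relations which fix the renormalization of both gauge parameters.
Next, we show that the combined BRST and anti-BRST variation turns the two operators into derivatives of the action with respect to these parameters. All four entries of the mixing matrix then follow in closed form from the renormalization of the coupling constant, the gluon field and the ghost field.
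Third, we obtain the matrix of anomalous dimensions at three loops for arbitrary values of both parameters. In the linear covariant gauges the anomalous dimension of $A_\mu^2$ turns out not to be independent, and published results fix it through five loops.
Finally, we integrate the renormalization group equation of the operators in terms of the running parameters.
\end{abstract}

\section{Introduction}

Vacuum condensates of mass dimension 2 give the leading power corrections to the gluon and ghost propagators, and they have been proposed as a source of the mass gap \cite{Kondo01}. Yang-Mills theory has two color singlet scalar operators of this dimension and of ghost number zero,
\begin{equation}
 O_1=\tfrac12 A_\mu\cdot A^\mu ,\qquad O_2=c\cdot\bar c .
\end{equation}
They mix under renormalization. In terms of renormalized fields, the finite operators are
\begin{equation}
 \begin{pmatrix}[O_1]\\ [O_2]\end{pmatrix}
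 =\begin{pmatrix}Z_1&Z_2\\ Z_3&Z_4\end{pmatrix}
 \begin{pmatrix}O_1\\ O_2\end{pmatrix}.
\label{mix}
\end{equation}

Kondo, Murakami, Shinohara and Imai \cite{KMSI} calculated this matrix at one loop in the most general Lorentz gauge of Baulieu and Thierry-Mieg \cite{BT}. This gauge has two parameters $(\alpha,\alpha')$, or equivalently $\lambda=\alpha+\alpha'$ and $\xi=\alpha/2\lambda$. They found that $\mathcal O=O_1+\lambda O_2$ is multiplicatively renormalizable at that order if and only if $\lambda(\xi-\frac12)^2=0$.

Later work has concentrated on three special cases.
\begin{itemize}
\item In the Landau gauge, the anomalous dimension of $O_1$ is a combination of the $\beta$-function and the gluon anomalous dimension. This was observed in \cite{Gracey02}, proved in \cite{DVS}, and used at four and five loops in \cite{Chetyrkin,CFHV}.
\item In the Curci-Ferrari gauge $\xi=\frac12$ \cite{CF}, the operator $\mathcal O$ is multiplicatively renormalizable to all orders \cite{DudalCF}, and its anomalous dimension is known at three loops \cite{Gracey02}. Wschebor proved that neither $\mathcal O$ nor $\lambda$ needs an independent renormalization factor \cite{Wschebor,TW}. A diagrammatic calculation of the mixing matrix in this gauge is reported in \cite{Gracey06}.
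\item In the linear covariant gauges $\xi=0$, the operator $O_1$ is multiplicatively renormalizable \cite{DudalLin}. The Ward identities used there leave its renormalization factor free, and it was calculated at two loops. The Wilson coefficients of $O_1$ in these gauges were later calculated at three loops \cite{CM}.
\end{itemize}
For general $\xi$ we know of no result on (\ref{mix}) beyond one loop. We also know of no gauge, not even the Landau gauge, in which the whole matrix has been determined to all orders.

The purpose of this paper is to determine it to all orders in the whole family. Let $Z_g,Z_A,Z_C$ be the renormalization factors of the coupling constant, the gluon and the ghost in minimal subtraction, and put
\begin{equation}
 w=\lambda^2\xi(1-\xi),\qquad \tilde Z=Z_gZ_A^{1/2}Z_C,\qquad
 Y=\sqrt{\alpha'^2+4w/\tilde Z},
\end{equation}
where the root is the one equal to $\lambda$ at tree level. We show that the bare gauge parameters are $\alpha'_0=Z_A\alpha'$ and $\lambda_0=Z_AY$, and that
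\begin{equation}
\boxed{
 \begin{pmatrix}Z_1&Z_2\\ Z_3&Z_4\end{pmatrix}
 =\begin{pmatrix}
 Z_gZ_A^{1/2}\,(1+\mathcal D\ln Z_A) & \tilde Z\,(1-\mathcal D)Y\\[1mm]
 -Z_gZ_A^{1/2}\,\partial_\alpha\ln Z_A & \tilde Z\,\partial_\alpha Y
 \end{pmatrix}}
\label{main}
\end{equation}
Here $\mathcal D=\alpha\partial_\alpha+\alpha'\partial_{\alpha'}$, and $\partial_\alpha$ is taken at fixed $\alpha'$. Thus no diagram with an operator insertion has to be calculated at any order.

The method builds on two older ideas. Derivatives with respect to the parameters give renormalized operators of dimension 4 \cite{KSZ}, and BRST symmetry controls the dependence on the gauge parameters \cite{Nielsen}. The additional step is to use the BRST and anti-BRST transformations together, which connects these derivatives with the operators of dimension 2.

The plan of the paper is the following. Section 2 fixes the transformations. In section 3 we state the standard results on which we rely and renormalize the gauge parameters. Section 4 gives the renormalization group (RG) flow. In section 5 we derive (\ref{main}), work out its consequences and compare it with direct calculations. Section 6 treats the scale dependence of the operators, and section 7 concludes. A counting argument needed at three loops is given in the Appendix.

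\section{The two BRST transformations}

The gauge group is compact and simple, with adjoint Casimir $C_A$. We allow $N_f$ massless Dirac fermions $\psi$ of index $T_F$ and Casimir $C_F$. We write $F\cdot G=F^AG^A$, $(F\times G)^A=f^{ABC}F^BG^C$ and $D_\mu=\partial_\mu+gA_\mu\times{}$. Until section 3.2 all quantities are bare.

The BRST transformation $s$ and the anti-BRST transformation $\bar s$ are
\begin{subequations}
\begin{align}
 sA_\mu&=D_\mu c, & sc&=-\tfrac g2\,c\times c, & s\bar c&=B, & sB&=0,\\
 \bar sA_\mu&=D_\mu\bar c, & \bar s\bar c&=-\tfrac g2\,\bar c\times\bar c, & \bar sc&=\bar B, & \bar s\bar B&=0,
\end{align}
\end{subequations}
where
\begin{equation}
 \bar B=-B-g\,c\times\bar c .
\end{equation}
On $\psi$ they act as gauge transformations with parameters $c$ and $\bar c$. They satisfy $s^2=\bar s^2=s\bar s+\bar ss=0$. The ghost fields of \cite{KMSI} are $C=c$ and $\bar C=i\bar c$, so that $O_2=i\bar C\cdot C$.

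From $s\bar B=-\bar ssc=g\bar B\times c$ we find
\begin{equation}
 s\big(g\,\bar c\cdot(c\times\bar c)\big)
 =-B\cdot(B+\bar B)+\bar B\cdot(B+\bar B)=\bar B^2-B^2 .
\label{exact}
\end{equation}
Since $\bar sO_2=-\bar c\cdot B-\frac g2\,\bar c\cdot(c\times\bar c)$, it follows that
\begin{equation}
 s\bar sO_2=-\tfrac12\,(B^2+\bar B^2).
\label{ssO2}
\end{equation}

\section{Renormalization in the most general Lorentz gauge}

\subsection{Lagrangian}

We use the parameters
\begin{equation}
 a=\lambda\xi=\frac\alpha2,\qquad b=\lambda(1-\xi)=\frac\alpha2+\alpha' ,
\end{equation}
so that $\lambda=a+b$, $\alpha'=b-a$ and $w=ab$. The action $S$ is the sum of the gauge invariant action and the integral of
\begin{equation}
 \mathcal L_{\rm GF+FP}=-s\bar sO_1+\frac b2B^2+\frac a2\bar B^2 .
\label{L}
\end{equation}
Up to a total derivative this is
\begin{equation}
 B\cdot\partial^\mu A_\mu-\bar c\cdot\partial^\mu D_\mu c+\frac\lambda2B^2
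 +ag\,B\cdot(c\times\bar c)+\frac a2g^2(c\times\bar c)^2 ,
\label{L2}
\end{equation}
the gauge fixing term of \cite{BT,KMSI}. The linear gauges are $a=0$, the Curci-Ferrari gauges are $a=b$, and the Landau gauge is $a=b=0$. The field equation of $B$ involves
\begin{equation}
 E:=\frac{\delta S}{\delta B}=\partial^\mu A_\mu+bB-a\bar B .
\label{E}
\end{equation}

The conjugation $c\to\bar c$, $\bar c\to-c$, $B\to-\bar B$ exchanges $a$ and $b$ in (\ref{L}) and leaves $O_1,O_2$ unchanged. The Feynman rules of (\ref{L2}) are polynomial in $a$ and $b$. Hence the bare gluon and ghost propagators are, at each order, polynomials in $\lambda$ and $w$. In these variables
\begin{equation}
 \mathcal D=a\partial_a+b\partial_b=\lambda\partial_\lambda+2w\partial_w,\qquad
 \partial_\alpha=\tfrac12(\partial_a+\partial_b)=\partial_\lambda+\tfrac\lambda2\partial_w .
\label{derivs}
\end{equation}

\subsection{Multiplicative renormalization and finite operators}

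We use minimal subtraction in $4-2\epsilon$ dimensions, with the loop expansion parameter $h=g^2/16\pi^2$. From now on bare quantities carry a label 0:
\begin{equation}
 A_0=Z_A^{1/2}A,\qquad (c_0,\bar c_0)=Z_C^{1/2}(c,\bar c),\qquad g_0=\mu^\epsilon Z_g\,g .
\end{equation}
The symbols $s,\bar s$ continue to denote the bare transformations.

A series in $h$ is called \emph{finite} if its coefficients have no pole at $\epsilon=0$. It is called \emph{minimal} if it equals its tree value plus pure poles. Products, quotients and gauge parameter derivatives of minimal series are minimal. A series which is both finite and minimal equals its tree value.

A local operator $P$ is called finite if $\langle P(x)\Phi\rangle$ is finite whenever all points are distinct. Here $\Phi$ is any product of the renormalized fields $A,c,\bar c,\psi,\bar\psi$. No condition is imposed on contact terms.

We rely on the following standard results.
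\begin{enumerate}
\item[(I)] There are minimal $Z_A,Z_C,Z_\psi,Z_g,a_0,b_0$ which make every $\langle\Phi\rangle$ finite. There are also factors $X,\bar X=1+O(h)$ such that
\begin{equation}
 s_{\rm R}=X^{-1}s,\qquad \bar s_{\rm R}=\bar X^{-1}\bar s
\end{equation}
map each of the above renormalized fields to a finite operator \cite{BT}. The factor $Z_g$ does not depend on parameters that multiply $s$-exact terms \cite{KSZ,Collins}. By (\ref{exact}) and $B^2=s(\bar c\cdot B)$, this applies to $a$ and $b$.

\item[(II)] Bare Green functions obey the field equations and Ward identities in their naive form. Differentiation with respect to a bare parameter inserts $i$ times the corresponding derivative of $S$ \cite{BM}.

\item[(III)] Each monomial has a minimally subtracted normal product, which is a combination of operators with the same dimension and quantum numbers. One insertion of a normal product into $\langle\Phi\rangle$ is finite, contact terms included. Several insertions are finite at distinct points \cite{Collins}. By infrared power counting, an operator of dimension 4 may be inserted at zero momentum if the other momenta are nonexceptional.
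\end{enumerate}

Two consequences will be used below.

First, \emph{a finite operator is a combination of normal products with finite coefficients, plus operators proportional to the field equations.} To see this, expand it in normal products and take the lowest loop order at which a coefficient has a pole. The pole parts form a local polynomial whose tree-level Green functions vanish at distinct points. This polynomial is therefore a combination of the classical field equations and their derivatives. Subtract the same combination of the bare field equations, which vanishes at distinct points by (II). This removes the pole without changing the lower orders, and we continue by induction.

Second, \emph{$s_{\rm R}$ and $\bar s_{\rm R}$ map finite operators to finite operators.} Indeed, $\langle(s_{\rm R}P)\Phi\rangle=\mp\langle P\,s_{\rm R}\Phi\rangle$. The right-hand side contains only finite operators at distinct points, so it is finite by the first consequence and (III). The same argument applies to $\bar s_{\rm R}$.

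In the derivations we assume $ab(a+b)(a-b)\neq0$. The final formulas are polynomial in $a,b$ at each order, and so hold on the excluded lines as well.

\subsection{Renormalization of the gauge parameters}

First, we use the field equation (\ref{E}). At distinct points it reads
\begin{equation}
 \partial^\mu A_\mu+\eta\,s_{\rm R}\bar c-\bar\eta\,\bar s_{\rm R}c=0,
\end{equation}
where
\begin{equation}
 \eta=b_0X\sqrt{Z_C/Z_A},\qquad \bar\eta=a_0\bar X\sqrt{Z_C/Z_A}.
\label{eta}
\end{equation}
All three operators are finite. At tree level the field equation gives
\begin{equation}
 B=-\frac{\partial^\mu A_\mu+ag\,c\times\bar c}{\lambda},\qquad
 \bar B=\frac{\partial^\mu A_\mu-bg\,c\times\bar c}{\lambda},
\end{equation}
and these are linearly independent. The lowest-order poles of $\eta,\bar\eta$ would give a linear relation between them. Hence $\eta$ and $\bar\eta$ are finite.

Next, consider
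\begin{equation}
 H=b_0B_0+a_0\bar B_0=Z_A^{1/2}\,(\eta\,s_{\rm R}\bar c+\bar\eta\,\bar s_{\rm R}c).
\label{H}
\end{equation}
The two BRST symmetries give
\begin{equation}
 \langle B_0(x)B_0(y)\rangle=\langle s(\bar c_0(x)B_0(y))\rangle=0,\qquad
 \langle\bar B_0(x)\bar B_0(y)\rangle=\langle\bar s(c_0(x)\bar B_0(y))\rangle=0 .
\end{equation}
Poincar\'e and color invariance give $\langle B_0^A(x)\bar B_0^B(y)\rangle=\langle\bar B_0^A(x)B_0^B(y)\rangle$. Therefore the two-point function of $b_0B_0-a_0\bar B_0$ with $H$ vanishes, and
\begin{equation}
 \langle\partial^\mu A^A_{0\mu}(x)H^B(y)\rangle=\langle E_0^A(x)H^B(y)\rangle
 =i\Big\langle\frac{\delta H^B(y)}{\delta B_0^A(x)}\Big\rangle
 =i\alpha_0'\,\delta^{AB}\delta(x-y).
\end{equation}
By Lorentz covariance, $\langle A_{0\mu}H\rangle$ is a numerical constant times $\alpha'_0\,p_\mu/p^2$ in momentum space. It does not vanish at $x\ne y$, where by (\ref{H}) it equals $Z_A$ times a finite function. Thus $\alpha_0'/Z_A$ is finite. It is also minimal, so
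\begin{equation}
 \boxed{\alpha_0'=Z_A\,\alpha' .}
\label{NR1}
\end{equation}
Related identities for the longitudinal gluon propagator are discussed in \cite{AFRS}.

Finally, we perform a local gauge transformation with parameter $\omega(x)$, under which $c_0,\bar c_0,B_0$ transform as adjoint matter, for example $\delta_\omega c_0=g_0\,c_0\times\omega$. Local identities of this kind were used in the Curci-Ferrari gauge in \cite{TW}. The transformation commutes with $s$ and $\bar s$, and only the first term of (\ref{L}) is not invariant. Hence
\begin{equation}
 \delta_\omega S=-\int\partial^\mu\omega\cdot s\bar sA_{0\mu},
\end{equation}
and the Ward identity for the ghost propagator is
\begin{equation}
 iX\bar XZ_A^{1/2}\int dx\,\partial^\mu\omega(x)\cdot
 \langle s_{\rm R}\bar s_{\rm R}A_\mu(x)\,c^A(y)\bar c^B(z)\rangle
 =\langle\delta_\omega(c^A(y)\bar c^B(z))\rangle .
\end{equation}
Choose $\omega$ of compact support, equal to a nonzero constant near $y$ and to zero near $z$. Then $x$ stays away from $y$ and $z$, and the integral is finite. The right-hand side is $Z_g$ times a finite quantity which is nonzero at tree level. It follows that $X\bar XZ_A^{1/2}/Z_g$ is finite. A finite factor $1+O(h)$ can be absorbed into $X$, so we may take
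\begin{equation}
 X\bar X=Z_gZ_A^{-1/2}.
\label{XX}
\end{equation}
By (\ref{eta}) and (\ref{XX}), the finite series $\eta\bar\eta$ equals the minimal series $w_0\tilde Z/Z_A^2$. Therefore
\begin{equation}
 \boxed{w_0=Z_A^2\,\tilde Z^{-1}\,w .}
\label{NR2}
\end{equation}
Since $\lambda_0^2=\alpha_0'^2+4w_0$, the two relations give $\lambda_0=Z_AY$.

For $a=0$, (\ref{NR1}) is the familiar relation $Z_\lambda=Z_A$, and (\ref{NR2}) is empty. For $a=b$, (\ref{NR1}) is empty, and (\ref{NR2}) is one of the theorems of \cite{Wschebor}. For general $a,b$ both are needed.

The series $Z_A,\lambda_0,Z_C$ are fixed recursively by the finiteness of the transverse gluon, longitudinal gluon and ghost propagators, and $w_0$ is then given by (\ref{NR2}). By induction, all their coefficients are polynomials in $\lambda$ and $w$.

\section{Renormalization group flow}

\subsection{The flow to all orders}

A dot denotes $\mu^2d/d\mu^2$ at fixed bare quantities. We define $\gamma_k=\dot Z_k/Z_k$ for $k=g,A,C$. In four dimensions $\dot h=-2\gamma_gh$. We also put $\tilde\gamma=\gamma_g+\frac12\gamma_A+\gamma_C$.

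Equations (\ref{NR1}) and (\ref{NR2}) give
\begin{equation}
 \dot\alpha'=-\gamma_A\alpha',\qquad \dot w=(\tilde\gamma-2\gamma_A)w,\qquad
 \lambda\dot\lambda=-\gamma_A\lambda^2+2w\tilde\gamma .
\end{equation}
At each order $\dot\lambda$ is a polynomial in $\lambda$ and $w$. The last equation therefore forces $\tilde\gamma$ to be divisible by $\lambda$:
\begin{equation}
 \tilde\gamma=\lambda\,f(h,\lambda,w),
\label{f}
\end{equation}
with $f$ polynomial at each order. This extends Taylor's result $\tilde\gamma=0$ \cite{Taylor} from the Landau gauge to the whole line $a=-b$. The flow of the gauge parameters becomes
\begin{equation}
 \dot a=a\,(bf-\gamma_A),\qquad \dot b=b\,(af-\gamma_A).
\label{flow}
\end{equation}

\subsection{The flow at three loops}

We show in the Appendix that $\gamma_A$ and $f$ are at most linear in $w$ through three loops. They are therefore determined by their values in the linear gauges ($w=0$) and in the Curci-Ferrari gauges ($w=\lambda^2/4$).

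Put $\hat h=C_Ah$ and $t=T_FN_f/C_A$, and let the superscript L denote the value in the Landau gauge. The published results \cite{LV,Chetyrkin,CFHV,Gracey02} have the form
\begin{align}
 \gamma_A&=\gamma_A^{\rm L}+\frac\lambda2\hat h+\frac{11\lambda+P_2}{8}\hat h^2
 +\Big[\frac{(167+24\zeta_3)\lambda+P_3}{32}-2\lambda t\Big]\hat h^3+O(h^4),
\label{gA}\\
 f&=\frac12\hat h+\frac{5+\lambda}{8}\hat h^2
 +\Big[\frac{201+39\lambda+R_3}{64}-\frac{15}{8}t\Big]\hat h^3+O(h^4),
\label{f3}
\end{align}
with
\begin{equation}
\begin{array}{l|ccc}
 & P_2 & P_3 & R_3\\ \hline
 w=0 & 2\lambda^2 & (33+6\zeta_3)\lambda^2+7\lambda^3 & 10\lambda^2\\
 w=\lambda^2/4 & \lambda^2 & \frac{101}{4}\lambda^2+\frac32\lambda^3 & 3\lambda^2
\end{array}
\end{equation}
Hence (\ref{gA}) and (\ref{f3}) hold for arbitrary gauge parameters with
\begin{subequations}
\begin{align}
 P_2&=2\lambda^2-4w,\\
 P_3&=(33+6\zeta_3)\lambda^2+7\lambda^3-(31+24\zeta_3+22\lambda)w,\\
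 R_3&=10\lambda^2-28w .
\end{align}
\label{PR}
\end{subequations}
Together with (\ref{flow}) and $\gamma_C=\lambda f-\gamma_g-\frac12\gamma_A$, this gives the three-loop RG functions of the gluon, the ghost and both gauge parameters.

\section{Renormalizing the two operators of mass dimension 2}

\subsection{Relation to the gauge parameters}

Introduce two vector fields in the plane of the gauge parameters,
\begin{equation}
 V_1=2\mathcal D=2(a\partial_a+b\partial_b),\qquad V_2=-2\partial_\alpha=-(\partial_a+\partial_b).
\end{equation}
Let $V_1^0,V_2^0$ be the same expressions in $a_0,b_0$, at fixed $g_0$. Since $Z_g$ is gauge independent, fixing $g_0$ is the same as fixing $g$. The $V_i^0$ are thus vector fields in the same plane.

Let $\mathcal N$ be the operator which counts the fields $B_0$ and $\bar c_0$. The first term of (\ref{L}) has degree one in these fields, and the other two have degree two. Together with (\ref{ssO2}), this gives
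\begin{equation}
 \int s\bar sO_1^0=V_1^0S-\mathcal NS,\qquad \int s\bar sO_2^0=V_2^0S .
\label{key}
\end{equation}
By (II), the insertion of $\mathcal NS$ vanishes in a Green function of gluons alone. For the renormalized gluon propagator $G=\langle AA\rangle$ we obtain
\begin{equation}
 i\Big\langle\int s\bar sO_i^0\;AA\Big\rangle=Z_A^{-1}\,V_i^0(Z_AG).
\label{keyG}
\end{equation}
The operator inserted at zero momentum has dimension 4. We never integrate $O_i$ itself, which could produce infrared divergences.

\subsection{The mixing matrix}

Write $[O_j]=\sum_iN_{ji}O_i^0$. The matrix $N$ is minimal, with tree value 1. We define the vector fields
\begin{equation}
 U_j=\sum_in_{ji}V_i^0,\qquad n=(X\bar X)^{-1}N=Z_g^{-1}Z_A^{1/2}N .
\end{equation}
Their components along $\partial_\lambda$ and $\partial_w$ are minimal, and at tree level $U_j=V_j$. We now show that these components are also finite.

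By section 3.2, the operator
\begin{equation}
 W_j=s_{\rm R}\bar s_{\rm R}[O_j]=\sum_in_{ji}\,s\bar sO_i^0
\end{equation}
is finite. It is therefore a combination of normal products with finite coefficients, plus field equation terms whose coefficients may diverge. After integration, the latter have the form $\int F\cdot\delta S/\delta\varphi$.

Such a term contributes to $\langle AA\rangle$ only if $\varphi=A$. In that case $F$ is an adjoint vector of dimension 1 and ghost number zero. It is proportional to $A$, and its contribution is proportional to $G$. From (\ref{keyG}) we conclude that
\begin{equation}
 U_jG+k_jG\quad\text{is finite},
\label{fin}
\end{equation}
for some possibly divergent series $k_j$ which does not depend on the momentum.

Let $\rho(p^2)$ be the ratio of the longitudinal to the transverse part of $G$. The constant $k_j$ cancels from the derivative of this ratio, so $U_j\rho$ is finite for every spacelike $p$. The one-loop longitudinal counterterm is $\lambda_0/Z_A=\lambda+w\hat h/\epsilon$ \cite{BT,KMSI}. It implies that, at $\epsilon=0$,
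\begin{equation}
 \rho=\lambda+\hat h\Big(w\ln\frac{-p^2}{\mu^2}+\text{const}\Big)+O(h^2).
\end{equation}
Evaluating at $p^2=-\mu^2$, we obtain two finite series
\begin{equation}
 \rho_1=\rho=\lambda+O(h),\qquad
 \rho_2=\hat h^{-1}p^2\frac{\partial\rho}{\partial p^2}=w+O(h,\epsilon),
\end{equation}
for which $U_j\rho_1$ and $U_j\rho_2$ are finite. The Jacobian $\partial(\rho_1,\rho_2)/\partial(\lambda,w)=1+O(h,\epsilon)$ has a finite inverse. Hence the components of $U_j$ are finite. Being minimal, they equal their tree values:
\begin{equation}
 V_j=\sum_in_{ji}V_i^0 .
\label{jac}
\end{equation}
Up to the factor $Z_gZ_A^{-1/2}$, the mixing matrix is thus the Jacobian of the map from the renormalized to the bare gauge parameters, written in the basis $V_1,V_2$.

To solve for $n$, we use
\begin{equation}
 V_1^0\alpha_0'=2\alpha_0',\quad V_2^0\alpha_0'=0,\quad
 V_1^0\frac{\lambda_0}{\alpha_0'}=0,\quad V_2^0\frac{\lambda_0}{\alpha_0'}=-\frac2{\alpha_0'} .
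\end{equation}
Then (\ref{jac}) gives $n_{j1}=\frac12V_j\ln\alpha_0'$ and $n_{j2}=-\frac12\alpha_0'V_j(\lambda_0/\alpha_0')$. Substituting $\alpha_0'=Z_A\alpha'$ and $\lambda_0=Z_AY$, we find
\begin{equation}
 N=Z_gZ_A^{-1/2}
 \begin{pmatrix}
 1+\mathcal D\ln Z_A & Z_A(1-\mathcal D)Y\\
 -\partial_\alpha\ln Z_A & Z_A\,\partial_\alpha Y
 \end{pmatrix}.
\label{N}
\end{equation}
Both sides are polynomial in $a,b$ at each order, so this holds for all gauge parameters. Since $O_1^0=Z_AO_1$ and $O_2^0=Z_CO_2$, we have proved (\ref{main}).

\subsection{The BRST invariant combination}

Consider $[\mathcal O]=[O_1]+\lambda[O_2]$ and $\mathcal O^0=O_1^0+\lambda_0O_2^0$. By (\ref{derivs}), $\mathcal D-\lambda\partial_\alpha=-\frac12\alpha'^2\partial_w$. Also $\alpha'^2=4\lambda^2(\xi-\frac12)^2$. Equation (\ref{N}) therefore gives the exact relation
\begin{equation}
 [\mathcal O]=Z_gZ_A^{-1/2}\Big\{\mathcal O^0
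 +2\lambda^2\big(\xi-\tfrac12\big)^2
 \big[(\partial_w\lambda_0)\,O_2^0-(\partial_w\ln Z_A)\,\mathcal O^0\big]\Big\}.
\end{equation}
The coefficient $\partial_w\lambda_0=\hat h/\epsilon+\cdots$ never vanishes. Hence $\mathcal O$ is multiplicatively renormalizable precisely when $\alpha'=0$, which is the condition for its on-shell BRST invariance \cite{KMSI}. In that case we recover the all-order results of \cite{DVS,DudalCF,Wschebor}. In every other gauge the formula gives the admixture of $O_2$ exactly. It also shows that the double zero at $\xi=\frac12$ found in \cite{KMSI} persists to all orders.

\subsection{Anomalous dimensions}

Define $\Gamma$ by $\mu^2d[O_j]/d\mu^2=\sum_i\Gamma_{ji}[O_i]$. In minimal subtraction, $\Gamma$ is obtained by applying $-h\partial_h$ to the residue of the simple pole of $N$. The same operation sends $Z_k$ to $\gamma_k$ and $Y$ to $-2wf$. Using $\mathcal Dw=2w$ and $\partial_\alpha w=\lambda/2$, we obtain
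\begin{equation}
\boxed{
 \Gamma=\begin{pmatrix}
 \gamma_g-\frac12\gamma_A+\mathcal D\gamma_A & 2w\,(1+\mathcal D)f\\[1mm]
 -\partial_\alpha\gamma_A & -\gamma_C-2w\,\partial_\alpha f
 \end{pmatrix}}
\label{Gamma}
\end{equation}
to all orders. Inserting (\ref{gA})--(\ref{PR}) gives, up to $O(h^4)$,
\begin{subequations}
\begin{align}
 \Gamma_{11}={}&\gamma_g-\tfrac12\gamma_A^{\rm L}+\frac\lambda4\hat h
 +\frac{11\lambda+6\lambda^2-12w}{16}\hat h^2-\lambda t\,\hat h^3\nonumber\\
 &+\frac{(167+24\zeta_3)\lambda+(99+18\zeta_3)\lambda^2+35\lambda^3-(93+72\zeta_3+110\lambda)w}{64}\hat h^3,\\
 \Gamma_{12}={}&w\Big\{\hat h+\frac{5+2\lambda}{4}\hat h^2
 +\Big[\frac{201+78\lambda+30\lambda^2-84w}{32}-\frac{15}{4}t\Big]\hat h^3\Big\},\\
 \Gamma_{21}={}&-\frac12\hat h-\frac{11+2\lambda}{8}\hat h^2
 -\Big[\frac{334+48\zeta_3+101\lambda+20\lambda^2-44w}{64}-2t\Big]\hat h^3,\\
 \Gamma_{22}={}&-\gamma_C^{\rm L}-\frac\lambda4\hat h+\frac{\lambda-8w}{16}\hat h^2+\frac78\lambda t\,\hat h^3\nonumber\\
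 &-\frac{(34-24\zeta_3)\lambda+6(1-\zeta_3)\lambda^2+3\lambda^3+(109+24\zeta_3+6\lambda)w}{64}\hat h^3 .
\end{align}
\label{G3}
\end{subequations}
The functions $\gamma_g,\gamma_A^{\rm L},\gamma_C^{\rm L}$ contain no gauge parameter and are tabulated in \cite{CFHV}.

In the linear covariant gauges we have $\Gamma_{12}=0$ and $\mathcal D=\lambda\partial_\lambda$. The anomalous dimension of $A_\mu^2$ is then expressed through quantities of these gauges alone:
\begin{equation}
 \Gamma_{11}\big|_{w=0}=\gamma_g-\frac12\gamma_A+\lambda\frac{\partial\gamma_A}{\partial\lambda}.
\label{lin}
\end{equation}
In other words, one multiplies the coefficient of $\lambda^k$ in $\gamma_A$ by $k-\frac12$ and adds $\gamma_g$. The results of \cite{CFHV} thus fix this anomalous dimension at five loops for every $\lambda$ and every simple gauge group.

As an example, eq.~(33) of \cite{Chetyrkin} gives the following gauge dependent part of the $h^4$ coefficient of (\ref{lin}) for $SU(3)$:
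\begin{align}
 &\lambda\Big[\tfrac{2174765}{1536}+\tfrac{247725}{256}\zeta_3-\tfrac{16443}{128}\zeta_4-\tfrac{170235}{256}\zeta_5\nonumber\\
 &\qquad-N_f\big(\tfrac{10879}{72}+78\zeta_3+\tfrac{45}{8}\zeta_4\big)-N_f^2\big(\tfrac{1229}{432}-3\zeta_3\big)\Big]\nonumber\\
 &+\lambda^2\Big[\tfrac{301725}{512}+\tfrac{54351}{128}\zeta_3-\tfrac{1215}{16}\zeta_4+\tfrac{13365}{256}\zeta_5
 -N_f\big(\tfrac{3483}{128}+\tfrac{27}{4}\zeta_3-\tfrac{81}{32}\zeta_4\big)\Big]\nonumber\\
 &+\lambda^3\Big[\tfrac{126495}{512}+\tfrac{13095}{256}\zeta_3-\tfrac{1215}{128}\zeta_4+\tfrac{24975}{256}\zeta_5\Big]
 +\lambda^4\Big[\tfrac{8505}{128}-\tfrac{3213}{512}\zeta_3+\tfrac{6615}{256}\zeta_5\Big].
\end{align}
In the Landau gauge $\partial_\alpha$ reduces to $\partial_\lambda$, so there the entire matrix (\ref{Gamma}) is fixed at five loops.

\subsection{Comparison with direct calculations}

No value of a diagram with an insertion of $O_1$ or $O_2$ entered the derivation. The following are therefore independent tests.

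First, at one loop and for $N_f=0$,
\begin{equation}
 Z_g=1-\frac{11}{6}\frac{\hat h}\epsilon,\qquad
 Z_A=1+\Big(\frac{13}6-\frac\lambda2\Big)\frac{\hat h}\epsilon,\qquad
 Z_C=1+\frac{3-\lambda}4\frac{\hat h}\epsilon .
\end{equation}
Thus $\tilde Z=1-\lambda\hat h/2\epsilon$ and $Y=\lambda+w\hat h/\epsilon$, and (\ref{main}) gives
\begin{equation}
 \begin{pmatrix}Z_1&Z_2\\ Z_3&Z_4\end{pmatrix}
 =1+\frac{\hat h}\epsilon
 \begin{pmatrix}-\frac34(1+\lambda)&-\lambda^2\xi(1-\xi)\\ \frac12&0\end{pmatrix}.
\end{equation}
All four entries agree with \cite{KMSI}.

Second, at two loops (\ref{lin}) gives
\begin{align}
 2\Gamma_{11}={}&\big[(35+3\lambda)C_A-16T_FN_f\big]\frac h6\nonumber\\
 &+\big[(449+33\lambda+18\lambda^2)C_A^2-280C_AT_FN_f-192C_FT_FN_f\big]\frac{h^2}{24}.
\end{align}
This is eq.~(36) of \cite{DudalLin}, whose derivation required 314 three-loop diagrams. The factor 2 converts $\mu^2d/d\mu^2$ into $\mu\,d/d\mu$.

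Third, at $w=0$ we have $(1-\mathcal D)Y=0$ and $\partial_\alpha Y=1/\tilde Z$. Hence $Z_2=0$ and $Z_4=1$ to all orders. This is required in the linear gauges, where the momentum of an external antighost factors out of every one-particle irreducible loop diagram.

Finally, (\ref{f}) requires the $\lambda^2$ terms of $\tilde\gamma$ to be the same in the linear and Curci-Ferrari gauges, although those of $\gamma_A$ and $\gamma_C$ differ. The published three-loop coefficients of $\lambda^2\hat h^3$ in $\frac12\gamma_A+\gamma_C$ are
\begin{equation}
 \frac{33+6\zeta_3}{64}+\frac{6-6\zeta_3}{64}=\frac{39}{64}\quad\text{(linear)},\qquad
 \frac{101}{256}+\frac{55}{256}=\frac{39}{64}\quad\text{(Curci-Ferrari)}.
\end{equation}

\section{RG evolution of the operators}

To improve an operator product expansion by the RG, one evaluates the Wilson coefficients at $\mu^2=-p^2$ and evolves the operators from a fixed scale $\mu_1$. In general this requires a path-ordered exponential of $\Gamma$. In \cite{KMSI} it was evaluated at leading logarithmic order at two fixed points of the gauge parameters.

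Equation (\ref{jac}) performs the integration along every trajectory and to all orders. Let the label 1 on a parameter denote its value at $\mu_1$, regarded as a function of the parameters at $\mu$. The evolution matrix is $N(\mu)N(\mu_1)^{-1}$. By (\ref{jac}), the matrix $n(\mu)n(\mu_1)^{-1}$ expresses the vector fields $V_j$ at $\mu$ through those at $\mu_1$. The steps leading to (\ref{N}) then apply unchanged. Hence \emph{the evolution matrix is (\ref{N}) with the substitutions}
\begin{equation}
 Z_g\to\frac{g_1}{g},\qquad Z_A\to\frac{\alpha_1'}{\alpha'},\qquad
 Y\to\frac{\lambda_1\alpha'}{\alpha_1'} ,
\label{evol}
\end{equation}
understood by continuity at $\alpha'=0$.

At leading logarithmic order the result is elementary. Put
\begin{equation}
 \beta_0=\tfrac{11}3C_A-\tfrac43T_FN_f,\qquad \kappa=\tfrac{13}6C_A-\tfrac43T_FN_f .
\end{equation}
The flow (\ref{flow}) decouples into $\dot a=ha(\kappa-\frac12C_Aa)$ and the same equation for $b$. Its solution is
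\begin{equation}
 a=\frac{r\,a_1}{u_a},\qquad u_a=1+\frac{C_Aa_1}{2\kappa}(r-1),\qquad
 r=\Big(\frac{h_1}{h}\Big)^{\kappa/\beta_0},
\end{equation}
and similarly for $b$.

Since $V_1+2aV_2=2\alpha'\partial_b$ and $V_1+2bV_2=-2\alpha'\partial_a$, the operators
\begin{equation}
 Q_a=[O_1]+2a[O_2],\qquad Q_b=[O_1]+2b[O_2]
\end{equation}
do not mix at this order. Using $\alpha'/\alpha_1'=r/(u_au_b)$ and $\partial b/\partial b_1=r/u_b^2$, we find
\begin{equation}
 Q_a(\mu)=\frac{g_1}{g}\sqrt{\frac{r\,u_b}{u_a^3}}\;Q_a(\mu_1),\qquad
 Q_b(\mu)=\frac{g_1}{g}\sqrt{\frac{r\,u_a}{u_b^3}}\;Q_b(\mu_1).
\end{equation}
For $a=b$ both reduce to $[\mathcal O]$. The evolution of $[O_2]=(Q_b-Q_a)/2\alpha'$ then follows by taking the limit.

\section{Conclusion and discussion}

We have shown that three factors, $Z_g$, $Z_A$ and $Z_C$, renormalize the gauge sector of the most general Lorentz gauge together with both operators of mass dimension 2. The gauge parameters are fixed by (\ref{NR1}) and (\ref{NR2}), and the operators by (\ref{main}). The one-loop matrix of \cite{KMSI} and the non-renormalization theorems of the Landau and Curci-Ferrari gauges are special cases.

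The earlier theorems concern operators whose integral is BRST invariant on shell. Our derivation does not need this property. The variation $s\bar s$ of a general operator of dimension 2 generates a change of gauge, so its renormalization is contained in the gauge dependence of the massless theory. The invariant operator is the case in which this change of gauge vanishes.

The results are perturbative and refer to minimal subtraction. They do not decide whether a condensate forms. Its effective potential also requires the vacuum counterterm quadratic in the sources of $O_1$ and $O_2$, which our identities do not determine. The extension to the maximal Abelian gauge is likewise left open.

\appendix
\section{Dependence on $w$ through three loops}

We show that $\gamma_A$ and $\gamma_C$, and hence $f$, are at most linear in $w$ through three loops. They are polynomials in $\lambda$ and $w=a(\lambda-a)$. It suffices to show that their degree in $a$ at fixed $\lambda$ is less than four.

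We use the Feynman rules of (\ref{L2}), keeping the field $B$. Eliminating $B$ affects neither the transverse gluon kinetic term nor the ghost kinetic term. Thus $Z_A-1$ and $Z_C-1$ are sums of overall counterterms of one-particle irreducible self-energy diagrams built from these rules.

The $BB$ propagator vanishes and the $BA$ propagator is longitudinal. The parameter $\lambda$ occurs only in the longitudinal part of the $AA$ propagator. The parameter $a$ occurs only in the $Bc\bar c$ and four-ghost vertices. For the three-gluon vertex with momenta $p,k,l$ we have
\begin{equation}
 k^\rho l^\sigma\,\Gamma^{(3)}_{\mu\rho\sigma}(p,k,l)\propto(p^2g_{\mu\nu}-p_\mu p_\nu)\,k^\nu .
\label{3g}
\end{equation}
In particular, this vertex vanishes when all three legs are longitudinal.

Consider a self-energy diagram with $L\le3$ loops and $e$ external gluons, where $e=0$ or $2$. Let it contain $m_3$ vertices $Bc\bar c$ and $m_4$ four-ghost vertices, and let the remaining vertices be of total order $g^q$. The remaining vertices have at most $3q$ gluon legs, and every $B$ line must end on one of these legs. Hence
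\begin{equation}
 m_3+2m_4+q=2L\le6,\qquad m_3+e\le3q .
\end{equation}
The degree in $a$ is $m_3+m_4$. If it is at least four, then $L=3$ and there are two possibilities.

The first is $(m_3,m_4,q)=(3,1,1)$ with $e=0$. The diagram contains a three-gluon vertex with three longitudinal legs, and it vanishes.

The second is $(m_3,m_4,q)=(4,0,2)$. We treat the gluon and the ghost in turn.

For $e=2$ there must be two three-gluon vertices. In a nonvanishing diagram, each has one external leg and two longitudinal legs. By (\ref{3g}), four powers of the external momentum factor out. The diagram has dimension two, so it has no overall divergence. Therefore $\gamma_A$ is at most linear in $w$.

For $e=0$, a nonvanishing diagram contains either one four-gluon vertex and no $AA$ propagator, or two three-gluon vertices joined by one $AA$ propagator. In the latter case the longitudinal part of that propagator drops out by (\ref{3g}). In both cases the diagram does not depend on $\lambda$. The coefficient of $w^2$ in $\gamma_C$, and hence in $\tilde\gamma$, is therefore independent of $\lambda$. By (\ref{f}) it is also divisible by $\lambda$, so it is zero.

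\end{document}
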